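\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\llt}{G_{\bnu}(X;q)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}

\begin{document}

\title{Jeu de Taquin Paths and the Explicit Schur Expansion of Narrow LLT Polynomials and Four-Column Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

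\begin{abstract}
In 2013 Austin Roberts found the Schur expansion of the Lascoux--Leclerc--Thibon polynomials of diameter at most three, and in 2014 Jonah Blasiak did the same for those indexed by three skew shapes. We give a positive tableau rule for every tuple of skew shapes of diameter at most four, a class containing both of these families. The same rule holds for every tuple of ribbons of diameter at most five, and in particular for any four ribbons. As a corollary, we obtain two explicit statistics on standard Young tableaux whose generating function is the $q,t$-Kostka polynomial $\widetilde K_{\lambda\mu}(q,t)$ whenever $\mu_2\le 4$. This includes all shapes with four columns, and it extends both Blasiak's formula for three columns and Sami Assaf's formula for $\mu_2\le 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

LLT polynomials were defined by Lascoux, Leclerc, and Thibon in \cite{LLT}, and were recast in \cite{HHLRU} as generating functions for fillings of a tuple of skew shapes. Haglund, Haiman, and Loehr then showed in \cite{HHL} that every modified Macdonald polynomial $\widetilde H_\mu$ is a positive combination of LLT polynomials indexed by tuples of ribbons, with one ribbon for each column of $\mu$. Both families are Schur positive \cite{LT,GH,Haiman}. The proofs rest on geometry, and it is a long-standing problem to say what the Schur coefficients count.

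Progress has come a few shapes at a time. Pairs of skew shapes were treated in \cite{CL,vanL}, and Macdonald polynomials with two columns were first treated in \cite{Fishel}. Roberts \cite{Roberts} introduced the \emph{diameter} of a tuple, which is at most $k+1$ for a $k$-tuple, and gave an expansion in terms of Yamanouchi words when the diameter is at most three. He also showed that this expansion fails in diameter four. Blasiak \cite{Blasiak} found a rule for all $3$-tuples, which proved the conjecture of \cite{Haglund} on Macdonald polynomials with three columns. Assaf \cite{Assaf18} gave a rule for $\widetilde H_\mu$ when $\mu_2\le2$. For arbitrary tuples, Lam \cite{Lam} found the coefficient of $s_\lambda$ when $\lambda$ is a hook, $(a,2)$, or $(2,2,1^a)$. Rules for certain other families, whose diameter is unbounded, appear in \cite{HNY,Tom}. To our knowledge, the case of four columns has remained open.

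The main result of this paper is Theorem~\ref{main}, which gives the Schur expansion of $\llt$ for a class of tuples that we call \emph{narrow}. The class contains every tuple of skew shapes of diameter at most four, and hence the families of Roberts and Blasiak. It also contains every tuple of ribbons of diameter at most five. For an arbitrary tuple, the same rule gives the coefficient of $s_\lambda$ when $\lambda$ is a hook or has the form $(a,2,1^b)$. Corollary~\ref{mac} then expands $\widetilde H_\mu$ whenever $\mu_2\le4$. Together with its conjugate, it covers every partition of size at most $15$. We do not obtain a rule for all LLT polynomials.

Several ingredients come from earlier work. We extract a Schur coefficient from an alternant and remove one diagonal at a time. This is a commutative version of the method of noncommutative Schur functions in \cite{FG,Lam,Blasiak,BF}. Our treatment of a $2\times2$ square with four consecutive entries is the one in \cite{Assaf08,Blasiak}, and the paths of Section~\ref{sliding} are related to the inversion paths of Haglund and Stevens \cite{HS}. A long first row of $\mu$ is handled by an identity that goes back to Foata \cite{Foata} and Kadell \cite{Kadell}; Foata's map plays a similar role in \cite{Assaf18}. The step to four columns requires a new correction on certain $2\times3$ and $3\times2$ rectangles. Assaf had observed in \cite{Assaf08} that her bijections for the $k$-major index of a tableau break down at $k=4$ on the shape $(2,2,2)$.

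The paper is organized as follows. Section~\ref{prelim} fixes notation. Section~\ref{structure} proves linear relations among generating functions in which some of the entries are prescribed. These relations hold for every tuple. Section~\ref{LLTs} states the main theorem and its corollaries and then proves them, and Section~\ref{conclusion} describes what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Tableaux}

We draw diagrams in the French way and write $(a,c)$ for the cell in row $a$ and column $c$. Its \emph{content} is $c-a$. A finite set of cells is a skew shape exactly when it is convex in the coordinatewise order. A \emph{ribbon} is a connected skew shape with no $2\times2$ square. A cell is a \emph{removable} or \emph{addable corner} of a partition if removing or adding it gives a partition. The conjugate of $\mu$ is $\tilde\mu$.

A filling of a skew shape by positive integers is \emph{semistandard} if it increases weakly to the east and strictly to the north. It is an \emph{increasing tableau} if it increases strictly in both directions. The set of standard Young tableaux of shape $\lambda$ is $\SYT(\lambda)$. For a statement $P$, we let $[P]$ be $1$ if $P$ is true and $0$ otherwise.

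\subsection{Symmetric Functions}

Let $\bnu=(\nu^{(0)},\ldots,\nu^{(k-1)})$ be a tuple of skew shapes with $n$ cells in all. A cell $x\in\nu^{(j)}$ of content $c$ has \emph{shifted content} $\tilde c(x)=kc+j$. The \emph{LLT polynomial} of $\bnu$ is
\[
\llt=\sum_f q^{\inv(f)}X^f .
\]
Here $f$ runs over the fillings that are semistandard on each $\nu^{(j)}$, $X^f=\prod_xX_{f(x)}$, and $\inv(f)$ counts the pairs of cells with $0<\tilde c(x)-\tilde c(y)<k$ and $f(x)<f(y)$. This agrees with the definition in \cite{Roberts} by standardization. The only property of $\llt$ that we use is that it is symmetric in the variables $X_1,X_2,\ldots$ \cite[Theorem~3.3]{HHL}.

A \emph{diagonal} of $\bnu$ is a nonempty set consisting of all cells with a given shifted content. Number the diagonals $1,\ldots,N$ in order of \emph{decreasing} shifted content $\tilde c_1>\cdots>\tilde c_N$, and let $d(x)$ be the number of the diagonal containing $x$. For $i<j$, we say that $i$ and $j$ are \emph{near} if $\tilde c_i-\tilde c_j\le k$, and that they \emph{attack} if $\tilde c_i-\tilde c_j<k$. If $\tilde c_i-\tilde c_j=k$, we write $j=i^+$ and $i=j^-$. Two facts will be used repeatedly.
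\begin{enumerate}
\item[(D1)] If $i<j$ are near, then every other pair of diagonals in $\{i,\ldots,j\}$ attacks.
\item[(D2)] Two consecutive cells of diagonal $i$ span a $2\times2$ square of $\bnu$. Its northwest cell lies on $i^+$ and its southeast cell lies on $i^-$.
\end{enumerate}

For cells with $d(x)<d(y)$ and for $e\in\{0,1\}$, put
\[
\omega_{xy}(e)=\begin{cases}
q^e&\text{if $d(x)$ and $d(y)$ attack,}\\
e&\text{if $y$ is the north neighbor of $x$ in some $\nu^{(j)}$,}\\
1-e&\text{if $y$ is the west neighbor of $x$ in some $\nu^{(j)}$,}\\
1&\text{otherwise.}
\end{cases}
\]
These weights enforce semistandardness. Summing over all fillings $f$, we therefore have
\begin{equation}\label{pairs}
\llt=\sum_f X^f\prod_{d(x)<d(y)}\omega_{xy}\big([f(x)<f(y)]\big).
\end{equation}

For a cell $u$ of a partition $\mu$, let $\arm(u)$ and $\leg(u)$ be the numbers of cells east of $u$ in its row and north of $u$ in its column. A \emph{descent} of a filling $\sigma$ of $\mu$ is a cell whose entry exceeds that of its south neighbor. Let $\mathrm{Inv}(\sigma)$ count the pairs with $\sigma(u)>\sigma(v)$ in which $v$ is either east of $u$ in the same row, or strictly west of $u$ in the row just below. By \cite[Theorem~2.2]{HHL}, the modified Macdonald polynomial is
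\begin{equation}\label{hhl}
\widetilde H_\mu(X;q,t)=\sum_\sigma X^\sigma q^{\mathrm{Inv}(\sigma)}\prod_{\text{descents }u}q^{-\arm(u)}t^{\leg(u)+1},
\end{equation}
where the sum is over all fillings of $\mu$. The coefficient of $s_\lambda$ in it is $\widetilde K_{\lambda\mu}(q,t)$. We also use the symmetry $\widetilde H_\mu(X;q,t)=\widetilde H_{\tilde\mu}(X;t,q)$, which follows from \cite[Ch.~VI.8]{Macdonald}.

\section{The Structure of Partial Fillings}\label{structure}

In this section $\bnu$ is arbitrary. We prescribe the entries on the last few diagonals and ask when they may be changed without changing a Schur coefficient. The main result is Lemma~\ref{lower}.

\subsection{Tokens}

We work in $m=2n$ variables. Let $\eps_1,\ldots,\eps_m$ be the standard basis of $\mathbb Z^m$, and let $\delta=(m-1,\ldots,1,0)$.

\begin{dfn}
At \emph{stage} $i$, where $0\le i\le N$, a cell $x$ is \emph{free} if $d(x)\le i$ and is a \emph{token} otherwise. A token, and likewise its diagonal, is \emph{active} if that diagonal is near $i$. No token is active at stage $0$. A \emph{placement} $g$ assigns to each token a \emph{level} in $\{1,\ldots,m\}$. Put
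\[
F_i(g)=\sum_f\ \prod_{x\text{ free}}\Big(X_{f(x)}\prod_{y:\,d(y)>d(x)}\omega_{xy}\big([f(x)<f(y)]\big)\Big),
\]
where $f$ runs over the fillings of $\bnu$ by $1,\ldots,m$ that extend $g$. For $\alpha\in\mathbb Z^m$, let $\Phi_i(\alpha;g)$ be the coefficient of $X^{\alpha+\delta}$ in $F_i(g)\prod_{a<b}(X_a-X_b)$.
\end{dfn}

The levels of inactive tokens do not affect $F_i(g)$. By \eqref{pairs} and the bialternant formula, $\Phi_N(\lambda;\emptyset)$ is the coefficient of $s_\lambda$ in $\llt$. At the other end, $\Phi_0(0;g)=1$. Summing over the fillings $h$ of diagonal $i$ gives
\begin{equation}\label{rec}
\Phi_i(\alpha;g)=\sum_h\Big(\prod_{d(x)=i<d(y)}\omega_{xy}\big([h(x)<g(y)]\big)\Big)\,\Phi_{i-1}\Big(\alpha-\sum_x\eps_{h(x)};\,g\cup h\Big).
\end{equation}

\begin{lem}\label{diag}
We have $F_i(g)=0$ unless $g$ increases strictly from southwest to northeast along every active diagonal. In particular, only strictly increasing $h$ contribute to \eqref{rec}.
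\end{lem}

\begin{proof}
Let $y,y'$ be consecutive cells of an active diagonal $j$, with $y'$ northeast of $y$. The southeast cell $x$ of their square lies on diagonal $j^-\le i$, so it is free. A nonzero term thus has $g(y)\le f(x)<g(y')$. For the last claim, a diagonal $i$ with two or more cells is active at stage $i-1$, because $i^-$ exists.
\end{proof}

\subsection{Symmetries}

Fix a stage $i$, a level $a<m$, and a set $I$ of active tokens on distinct diagonals. Fix the levels of the remaining tokens, and assume that \emph{no active token outside $I$ has level $a+1$}. Attach a variable $\theta_y$ to each $y\in I$. For $J\subseteq I$, the monomial $\theta_J=\prod_{y\in J}\theta_y$ will stand for the placement that puts $J$ at level $a+1$ and $I\setminus J$ at level $a$. We extend $F_i$ and $\Phi_i$ linearly to combinations of these monomials. If $J=\{y_1,\ldots,y_s\}$ with $d(y_1)>\cdots>d(y_s)$, put
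\[
\Theta_J=(\theta_{y_1}-1)(\theta_{y_2}-q)\cdots(\theta_{y_s}-q^{s-1}).
\]

\begin{lem}\label{reflect}
Let $J\subseteq I$ have $s$ elements. Then $X_{a+1}^sF_i(\Theta_J)$ is symmetric in $X_a$ and $X_{a+1}$. Consequently, if $D=\alpha_a-\alpha_{a+1}+1$, then
\begin{equation}\label{refl}
\Phi_i(\alpha;\Theta_J)=-\Phi_i\big(\alpha+(s-D)(\eps_a-\eps_{a+1});\Theta_J\big).
\end{equation}
In particular, $\Phi_i(\alpha;\Theta_J)=0$ when $s=D$.
\end{lem}

\begin{proof}
We may assume that $J=I$ and $i\ge1$. Write $u=X_a$, $v=X_{a+1}$, and $I'=I\setminus\{y_s\}$. Define $P_\emptyset=1$ and
\begin{equation}\label{P}
P_I(\theta)=uP_{I'}(q\theta)+v\theta_{y_s}P_{I'}(\theta).
\end{equation}
We first show that $F_i(P_I)$ is symmetric in $u$ and $v$.

Active diagonals attack one another by (D1). Hence $F_i(P_I)$ is a sum in which the cells of $I$ range over the values $a$ and $a+1$, and contribute their variables and their mutual weights $\omega$. Group its terms according to the set $Z$ consisting of $I$ and the free cells with value $a$ or $a+1$, and according to the values of the other free cells. Within a group, every weight involving a cell outside $Z$ is constant, since no active token outside $I$ has level $a+1$. If $Z$ is a tuple of skew shapes, the group therefore sums to $G_Z(u,v;q)$ times a factor free of $u$ and $v$. So it suffices to show that $Z$ is convex in each $\nu^{(j)}$ whenever the group has a nonzero term $f$.

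Let $R$ consist of the free cells and active tokens, that is, the cells of shifted content at least $\tilde c_i-k$. Of two neighboring cells of $R$, one is free, so $f$ satisfies the semistandard inequality between them. Two cells $x\le z$ of $R$ in the same shape are joined inside $R$ by going east and then north. Thus $f(z)-f(x)$ is at least the difference of their rows.

Now let $x<w<z$ with $x,z\in Z$. If $w$ is free, then $f(w)\in\{a,a+1\}$ and so $w\in Z$. Suppose that $w$ is not free. All cells east of $x$ in its row are free, so $w$ and $z$ lie in the row just above $x$, and $f(x)=a$. If $w$ is active, then $f(w)=a+1$, and so $w\in I$. Otherwise $w\notin R$. Then $w$ is the north neighbor of $x$, and $x$ is not free, so $x\in I$. The east neighbor of $w$ is then active and has value $a+1$, so it is in $I$ as well. This is impossible, because it lies on the diagonal of $x$. Hence $Z$ is convex, and $F_i(P_I)$ is symmetric. The same argument applies to each subset of $I$.

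Let $M_I$ be the span of the $P_K$, for $K\subseteq I$, over $\mathbb Z[q^{\pm1},u+v,uv]$. We show by induction on $s$ that $v^s\Theta_I\in M_I$. The operation in \eqref{P} maps $M_{I'}$ into $M_I$. Apply it to $v^{s-1}\Theta_{I'}$ and subtract $q^{s-1}(u+v)v^{s-1}\Theta_{I'}$. This shows that $M_I$ contains
\[
v^s\Theta_I+uv^{s-1}\big(\Theta_{I'}(q\theta)-q^{s-1}\Theta_{I'}(\theta)\big).
\]
Changing one factor at a time, we find that the expression in parentheses equals
\[
q^{s-1}\sum_{r=1}^{s-1}(q^{r-1}-q^{r-2})\,\Theta_{I'\setminus\{y_r\}}.
\]
Each $uv\cdot v^{s-2}\Theta_{I'\setminus\{y_r\}}$ lies in $M_I$ by induction, so $v^s\Theta_I$ does too. This proves the first claim.

It follows that $v^sF_i(\Theta_I)\prod_{b<b'}(X_b-X_{b'})$ is antisymmetric in $u$ and $v$. The coefficient $\Phi_i(\alpha;\Theta_I)$ belongs to a monomial of this product in which the exponents of $u$ and $v$ differ by $D-s$. Exchanging these exponents gives \eqref{refl}.
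\end{proof}

\subsection{Lowering Tokens}

\begin{lem}\label{lower}
Suppose that $\alpha_a=\alpha_{a+1}=\cdots=\alpha_{a+\ell}$ with $\ell\ge1$. Let $I$ be the set of active tokens of level $a+1$ at stage $i$, and suppose that no active token has a level in $\{a+2,\ldots,a+\ell\}$. Then $\Phi_i(\alpha;g)$ is unchanged when all of $I$ is lowered to level $a$, provided that one of the following holds.
\begin{enumerate}
\item $|I|\le\ell$.
\item $|I|=\ell+1$ and $\alpha_{a+\ell+1}=\alpha_a-1$. Moreover, there is exactly one active token $z$ of level $a+\ell+1$, it lies on diagonal $i+1$, and this diagonal has a token of level $a$ and no token in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
If two tokens of $I$ share a diagonal, both values vanish by Lemma~\ref{diag}. Otherwise we must show that $\Phi_i(\alpha;\theta_I-1)=0$. The $\Theta_J$ with $J\subseteq I$ form a basis of the multilinear polynomials, and all of them except $\Theta_\emptyset=1$ vanish when every $\theta_y=1$. It is thus enough to prove that $\Phi_i(\alpha;\Theta_J)=0$ when $s=|J|\ge1$. For $s=1$ this is Lemma~\ref{reflect}. For $s\ge2$, by \eqref{refl}, we may replace $\alpha$ with $\beta=\alpha+(s-1)(\eps_a-\eps_{a+1})$.

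Lemma~\ref{reflect}, applied with the empty set of tokens, shows that $F_i(\Theta_J)$ is symmetric in $X_{a+1},\ldots,X_{a+\ell}$. Hence $\Phi_i(\beta;\Theta_J)$ is alternating in the corresponding coordinates of $\beta+\delta$. If $s\le\ell$, then coordinates $a+1$ and $a+s$ are equal, and the value is zero. This proves Part~1.

In Part~2, only $J=I$ remains. Sorting the same coordinates gives $\pm\Phi_i(\gamma;\Theta_I)$, where $\gamma=\alpha+\ell\eps_a-\eps_{a+1}-\cdots-\eps_{a+\ell}$. Since $\gamma_{a+1}=\cdots=\gamma_{a+\ell+1}$, Part~1 lets us lower $z$ one level at a time to level $a+1$. Putting $z$ at level $a$ would give zero by Lemma~\ref{diag}. The value is therefore $\pm\Phi_i(\gamma;\Theta_{I\cup\{z\}})$. This vanishes by Lemma~\ref{reflect}, as $\gamma_a-\gamma_{a+1}+1=\ell+2$.
\end{proof}

\section{LLT and Macdonald Polynomials}\label{LLTs}

\subsection{The Schur Expansion of $\llt$ when $\bnu$ is Narrow}

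\begin{dfn}
Following \cite{Roberts}, the \emph{diameter} $\diam(\bnu)$ is the largest size of a set of pairwise near diagonals. We call $\bnu$ \emph{narrow} if $\diam(\bnu)\le5$ and any five pairwise near diagonals have one cell each.
\end{dfn}

Every tuple of diameter at most four is narrow, and so every $3$-tuple is narrow. A tuple of diameter five is narrow if none of its shapes contains a $2\times2$ square. This covers all $4$-tuples of ribbons. It also covers the unicellular LLT polynomials of all unit interval graphs with clique number at most five.

The rule compares two entries of a tableau by their rows, except across a $2\times2$ square.

\begin{dfn}\label{bits}
Let $T$ be an increasing tableau, possibly skew, with entries in $\{1,\ldots,N\}$. Suppose that $T$ contains one of the rectangles
\begin{equation}\label{special}
\begin{array}{|c|c|c|}\hline 2&5&6\\\hline 1&3&4\\\hline\end{array}\qquad
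\begin{array}{|c|c|c|}\hline 3&5&6\\\hline 1&2&4\\\hline\end{array}\qquad
\begin{array}{|c|c|}\hline 4&6\\\hline 2&5\\\hline 1&3\\\hline\end{array}\qquad
\begin{array}{|c|c|}\hline 4&6\\\hline 3&5\\\hline 1&2\\\hline\end{array}
\end{equation}
with a constant $r$ added to every entry, where $r+1$ is near $r+5$ and $r+2$ is near $r+6$. Then the southwest $2\times2$ square of this rectangle is called \emph{special}.

Let $p$ and $p'$ be cells whose entries $T(p)<T(p')$ are near. If they are the southwest and northeast cells of a $2\times2$ square, with northwest entry $b$ and southeast entry $b'$, put
\[
e_T(p,p')=\begin{cases}[\,b\ge b'\,]&\text{if the square is not special,}\\ [\,b<b'\,]&\text{if the square is special.}\end{cases}
\]
In all other cases, put $e_T(p,p')=[\,p'\text{ is in a higher row than }p\,]$.
\end{dfn}

\begin{dfn}\label{tableaux}
A \emph{forbidden triple} in $T$ consists of cells $(a,c+1)$ and $(a+1,c)$ with the same entry $j$, together with the entry $j+1$ in $(a+1,c+1)$, where $j$ attacks $j+1$.

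Suppose that each $j$ occurs in $T$ as often as diagonal $j$ has cells. Match these cells, from southwest to northeast, with the occurrences of $j$, from the lowest row to the highest. The cell of $T$ matched with $x$ is the \emph{home} of $x$. We write $e_T(x,y)$ for the value of $e_T$ on the homes of $x$ and $y$.

Let $\mathbf T(\bnu,\lambda)$ be the set of such increasing tableaux of shape $\lambda$ that have no forbidden triple and satisfy the following.
\begin{enumerate}
\item $e_T(x,y)=1$ whenever $y$ is the north neighbor of $x$ in $\bnu$.
\item $e_T(x,y)=0$ whenever $y$ is the west neighbor of $x$ in $\bnu$.
\end{enumerate}
Let $\inv(T)$ count the pairs $(x,y)$ such that $d(x)<d(y)$ attack and $e_T(x,y)=1$.
\end{dfn}

\begin{thm}\label{main}
If $\bnu$ is a narrow tuple of skew shapes with $n$ cells, then
\[
\llt=\sum_{\lambda\vdash n}\ \sum_{T\in\mathbf T(\bnu,\lambda)}q^{\inv(T)}s_\lambda .
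\]
For an arbitrary tuple $\bnu$, the inner sum is still the $s_\lambda$ term of $\llt$ whenever $\lambda$ contains neither $(3,3)$ nor $(2,2,2)$.
\end{thm}

We prove Theorem~\ref{main} in Section~\ref{sliding}. When $T$ is standard, we name its cells by their entries.

\begin{example}\label{ex}
Let $\bnu=((2),(2),(1),(1))$, which has diameter five, and let $\lambda=(3,3)$. Diagonals $i<j$ attack when $j-i\le3$, and Definition~\ref{tableaux} asks that $e_T(1,5)=e_T(2,6)=0$. The five standard tableaux give the following data.
\[
\begin{array}{c|ccccc}
\text{bottom row of }T&123&124&125&134&135\\\hline
(e_T(1,5),e_T(2,6))&(1,1)&(0,1)&(0,0)&(1,0)&(0,0)\\
\inv(T)&6&5&5&5&3
\end{array}
\]
The coefficient of $s_{(3,3)}$ is therefore $q^3+q^5$. The second and fourth tableaux have special squares. Without the special case in Definition~\ref{bits}, the fourth would be counted in error.
\end{example}

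Now let $\mu\vdash n$ with $\mu_2\le4$. Number the cells of $\mu$ by $1,\ldots,n$, taking the rows from bottom to top and each row from right to left. If $j>\mu_1$, let $b(j)$ be the number of the south neighbor of $j$. If $j\le\mu_1$, let $b(j)=\max(j-4,0)$. Declare $i<j$ to be near when $b(j)\le i$. Definition~\ref{bits} then applies to any standard tableau $T$ with $n$ cells, and we put
\begin{align*}
\Des_\mu(T)&=\{j: b(j)>0\text{ and }e_T(b(j),j)=1\},\\
\inv_\mu(T)&=\sum_{b(j)<i<j}e_T(i,j)\ +\sum_{\substack{j\in\Des_\mu(T)\\ j\le\mu_1}}(j-4)\ -\sum_{\substack{j\in\Des_\mu(T)\\ j>\mu_1}}\arm(j),\\
\maj_\mu(T)&=\sum_{\substack{j\in\Des_\mu(T)\\ j>\mu_1}}(\leg(j)+1).
\end{align*}

\begin{cor}\label{mac}
If $\mu\vdash n$ and $\mu_2\le4$, then for every $\lambda\vdash n$,
\[
\widetilde K_{\lambda\mu}(q,t)=\sum_{T\in\SYT(\lambda)}q^{\inv_\mu(T)}t^{\maj_\mu(T)}.
\]
\end{cor}

The proof is in Section~\ref{folding}. By the symmetry in $q$ and $t$, it has the following consequence.

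\begin{cor}
If $\mu\vdash n$ and $\tilde\mu_2\le4$, then $\widetilde K_{\lambda\mu}(q,t)=\sum_{T\in\SYT(\lambda)}q^{\maj_{\tilde\mu}(T)}t^{\inv_{\tilde\mu}(T)}$.
\end{cor}

Together, the two corollaries apply to every $\mu$ that does not contain $(5,5,2,2,2)$.

\begin{remark}
The rule, as stated, does not extend to diameter six. If $\bnu$ consists of six copies of the shape $(1)$, the coefficient of $s_{(3,3)}$ is $q^3+q^5+q^6+q^7+q^9$. The rule would give $q^4+q^6+2q^7+q^9$.
\end{remark}

\subsection{Sliding Tokens}\label{sliding}

Fix $\bnu$ and $\lambda$, and assume that $\bnu$ is narrow or that $\lambda$ contains neither $(3,3)$ nor $(2,2,2)$. We will build the tableaux of Theorem~\ref{main} from the largest entry to the smallest.

An \emph{$i$-tableau} is an increasing tableau $S$ of some shape $\lambda/\rho$, with no forbidden triple, whose entries are $i+1,\ldots,N$ with the multiplicities of Definition~\ref{tableaux}. Each token of stage $i$ has a home in $S$. An \emph{extension} of $S$ is an $(i-1)$-tableau $S'$ that restricts to $S$. The values of $e_S$ do not change under extension, since a rectangle in $\lambda$ lies in $S$ as soon as its southwest cell does. Put
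\[
W(S)=\prod\omega_{xy}\big(e_S(x,y)\big),
\]
where the product is over pairs of tokens such that $d(x)<d(y)$ are near.

We let the tokens slide through $S$. The token $y$ is at its home at stage $d(y)-1$. In passing from stage $j$ to stage $j-1$, it moves to its west neighbor if that cell contains $j$. Failing this, it moves to its south neighbor if that cell contains $j$. Otherwise it stays where it is. This is the path of a jeu de taquin slide, though no entry of $S$ is moved. Tokens move independently and may share a cell. At stage $i$, every token is in an addable corner of $\rho$. Let $g_S(y)$ be the row of $y$ at that stage, and write $\Phi(S)=\Phi_i(\rho;g_S)$.

If we regard the cells of $\rho$, and positions outside the quadrant, as containing $0$, the definition gives the following.
\begin{enumerate}
\item[(S)] A token can enter $(a,c)$ from the east only if $S(a-1,c+1)\le S(a,c)$. It can enter from the north only if $S(a+1,c-1)<S(a,c)$.
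\end{enumerate}

Given an extension $S'$ of $S$, let $h(x)$ be the row of the home of $x$, for $x$ on diagonal $i$. The weight that the recursion \eqref{rec} assigns to $S'$ is
\[
W^0(S')=W(S)\prod_{d(x)=i<d(y)}\omega_{xy}\big([h(x)<g_S(y)]\big).
\]

\begin{lem}\label{compare}
Let $d(x)=i<d(y)$ be near. Then $[h(x)<g_S(y)]=e_{S'}(x,y)$, unless the homes of $x$ and $y$ are the southwest and northeast cells of a special square, in which case the two values differ. In particular, $W^0(S')=W(S')$ unless $i$ is the southwest entry of a special square.
\end{lem}

\begin{proof}
Let $(a,c)$ and $(a',c')$ be the homes of $x$ and $y$. The cell $(a,c)$ is in $\rho$, while $y$ moves west and south and ends outside $\rho$. If $a'\le a$, then $g_S(y)\le a$. If $a'>a$ and $c'\le c$, then $g_S(y)>a$.

Now let $a'>a$ and $c'>c$. We claim that the two homes span a $2\times2$ square. If not, their rectangle contains a $2\times3$ or $3\times2$ rectangle with southwest cell $(a,c)$, and so $\bnu$ is narrow. The six entries of this rectangle lie between $i$ and $d(y)\le i+4$, so two of them are equal. Narrowness then gives $d(y)\le i+3$. This forces $S(a,c+1)=S(a+1,c)=i+1$ and $S(a+1,c+1)=i+2$, which is a forbidden triple by (D1).

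In a $2\times2$ square, the first move of $y$ is to the west exactly when the northwest entry is at least the southeast entry. In that case $y$ ends in a row above $a$. Otherwise it moves south into row $a$.
\end{proof}

There is one situation in which the slides do not agree with the recursion. Call an $i$-tableau $S$ \emph{critical} if $i-1$ is near $i+3$ and, for some $a$ and $c$, the cells $(a,c)$ and $(a+1,c-1)$ are removable corners of $\rho$ around which $S$ has one of the forms
\begin{equation}\label{critical}
\begin{array}{|c|c|c|}\hline \circ&i+2&i+3\\\hline &\bullet&i+1\\\hline\end{array}
\qquad\text{or}\qquad
\begin{array}{|c|c|}\hline i+1&i+3\\\hline \circ&i+2\\\hline &\bullet\\\hline\end{array}\ .
\end{equation}
Here $\bullet$ marks $(a,c)$ and $\circ$ marks $(a+1,c-1)$. If $S$ is critical, then $\bnu$ is narrow, and the diagonals $i-1,\ldots,i+3$ have one cell each. Let $S^\bullet$ and $S^\circ$ be the extensions with $i$ in the marked cells. With $h$ the filling belonging to $S^\bullet$, put
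\[
E(S)=W^0(S^\bullet)\big(\Phi_{i-1}(\rho-\eps_a;g_S\cup h)-\Phi(S^\bullet)\big).
\]
If $S$ is not critical, put $E(S)=0$.

\begin{lem}\label{step}
For every $i$-tableau $S$ with $i\ge1$,
\[
W(S)\Phi(S)=E(S)+\sum_{S'}W^0(S')\Phi(S'),
\]
where the sum is over the extensions of $S$.
\end{lem}

\begin{proof}
Expand $\Phi(S)$ by \eqref{rec}. By Lemma~\ref{diag}, the terms are indexed by the set $A$ of values of $h$. Write $\alpha=\rho-\sum_{a\in A}\eps_a$. In this proof, ``active'' refers to stage $i-1$.

\emph{Only removable corners contribute.} If $m\in A$, then $\alpha_m<0$ and the term vanishes. Suppose that $a\in A$ and $\rho_a=\rho_{a+1}$. Row $a+1$ has no addable corner, so $g_S$ has no token of level $a+1$. If $a+1\notin A$, the term vanishes by Lemma~\ref{reflect} with $s=D=0$. If $a+1\in A$, then Lemma~\ref{lower} lets us lower the new token of level $a+1$, and the term vanishes by Lemma~\ref{diag}. In the remaining terms, every row in $A$ ends in a removable corner. Writing $i$ in these corners gives an increasing tableau $S'$.

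\emph{Forbidden triples contribute nothing.} Suppose that $S'$ has $i$ in $(a,c+1)$ and $(a+1,c)$, and $i+1$ in $K=(a+1,c+1)$, where $i$ attacks $i+1$. These two entries $i$ belong to consecutive cells of diagonal $i$. Let $y$ be the northwest cell of their square in $\bnu$. The term vanishes unless $g_S(y)=a+1$, so assume that $y$ is in $K$.

Since $d(y)=i^+>i+1$, the token $y$ entered $K$ from another cell. By (S), no token enters $K$ from the north, because $(a+2,c)\notin\rho$. Hence $y$ came from the east, and $S(a,c+2)=i+1$. In particular, $\lambda$ contains $(3,3)$, so $\bnu$ is narrow. Each of the diagonals $i$ and $i+1$ now has tokens of levels $a$ and $a+1$. Both diagonals are active, since $(i+1)^-$ exists and is less than $i$.

No other active token has level $a+1$. Indeed, diagonal $i$ has several cells, so $i+3$ is not active. An active token of diagonal $i+2$ in $K$ would have come from the east, so that $S(a+1,c+2)=i+2$. By (D1), this would be part of a forbidden triple in $S$. Thus the set $I$ of active tokens of level $a+1$ has two elements. Lowering either of them gives zero by Lemma~\ref{diag}, so $\Phi_{i-1}(\alpha;\theta_I)=\Phi_{i-1}(\alpha;\Theta_I)$. This vanishes by Lemma~\ref{reflect} with $s=D=2$.

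\emph{The tokens may be moved.} Now let $S'$ be an extension. The placement $g_{S'}$ comes from $g_S\cup h$ by lowering the tokens of level $a+1$ to level $a$, for each $a\in A$ with $a+1\notin A$ and $\rho_a=\rho_{a+1}+1$. We make these changes in increasing order of $a$.

Fix such an $a$. Put $c=\rho_a$ and $K=(a+1,c)$, and let $a+1,\ldots,a+v$ be the rows of $\rho$ of length $c-1$, among the first $m$ rows. Let $s$ be the number of active tokens in $K$. If $s\le v$, the change preserves $\Phi_{i-1}$ by Lemma~\ref{lower}. Here we take $\ell=v$ if $a+v\notin A$. If $a+v\in A$, we take $\ell=v-1\ge1$, and the new token of level $a+v$ serves as $z$ when $s=v$.

Suppose that $s>v$. Then $c\ge2$, because otherwise $v=m-a\ge n$. Some active token in $K$ has its home outside the cells $(a+1,c),\ldots,(a+v,c)$. Let $j$ be its diagonal. It entered this set of cells either from the east, in some row $b$, or from the north. By (S), we have respectively
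\begin{gather}
i<S(a,c+1)\le S(b-1,c+1)\le S(b,c)<S(b,c+1)\le j,\label{east}\\
i<S(a+v+1,c-1)<S(a+v,c)<S(a+v+1,c)\le j.\label{north}
\end{gather}
In either case $\lambda$ contains $(3,3)$ or $(2,2,2)$, so $\bnu$ is narrow and $j\le i+3$. If $j\le i+2$, then \eqref{north} is impossible, and \eqref{east} gives a forbidden triple. Hence $j=i+3$, and each of the diagonals $i-1,\ldots,i+3$ has one cell.

The last three entries of $S$ in either chain must now be $i+1$, $i+2$, and $i+3$. In \eqref{east}, this forces $b=a+1$. In \eqref{north}, it forces $v=1$, since $i<S(K)\le S(a+v,c)$ and $i+1$ occurs elsewhere. In both cases $S(K)=i+2$, so $s=2$ and $v=1$. Thus $S$ is critical and $S'=S^\bullet$. The discrepancy in this one term is $E(S)$ by definition.
\end{proof}

The next lemma shows that the special squares make up for this discrepancy two steps later.

\begin{lem}\label{cancel}
For every critical $i$-tableau $S$,
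\[
E(S)=\sum_U\big(W(U)-W^0(U)\big)\Phi(U),
\]
where $U$ runs over the $(i-3)$-tableaux that restrict to $S$ and have a special square with southwest entry $i-2$.
\end{lem}

\begin{proof}
Write $\bar1,\ldots,\bar6$ for the diagonals $i-2,\ldots,i+3$. When one of these has a single cell, we use the same symbol for that cell. Let $\eta=0$ in the first form of \eqref{critical} and $\eta=1$ in the second, so that $\bar4$ has level $a+2\eta$.

The tokens $\bar5$ and $\bar6$ are in $K=(a+1,c)$, and no other token is there. Indeed, (S) shows that $K$ can be entered only from the home of $\bar6$. That home cannot be entered at all, since the cells diagonally southeast and northwest of it lie outside $\rho$ and contain none of $\bar4,\bar5,\bar6$. As $\bar3$ attacks $\bar5$ and $\bar6$, it follows that
\[
W^0(S^\bullet)=q^2C,\qquad\text{where }C=W^0(S^\circ).
\]

Let $\Theta=(\theta_{\bar6}-1)(\theta_{\bar5}-q)$, so that $\theta_{\bar6}\theta_{\bar5}-1=\Theta+q(\theta_{\bar6}-1)+(\theta_{\bar5}-1)$. With $\bar3$ at level $a$, Lemma~\ref{reflect} for $D=1$ gives
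\[
E(S)=q^2C\,\Phi_{i-1}(\rho-\eps_a;\theta_{\bar6}\theta_{\bar5}-1)=-q^2C\,\Phi_{i-1}(\rho-\eps_{a+1};\Theta).
\]
Write $\Delta_{xy}=\omega_{xy}(1)-\omega_{xy}(0)$, and apply \eqref{rec} to the cell $\bar2$. The token $\bar6$ becomes inactive, so the factor $\theta_{\bar6}-1$ kills every term except the one in which $\bar2$ has level $a$. There it contributes $\Delta_{\bar2\bar6}$. The factor $\theta_{\bar5}-q$ becomes $q\theta_{\bar5}-q$, and the token $\bar4$ contributes $q^\eta$. Thus
\[
E(S)=-q^{3+\eta}C\,\Delta_{\bar2\bar6}\,\Phi_{i-2}(\rho-\eps_a-\eps_{a+1};\theta_{\bar5}-1).
\]
If $\bar5$ is inactive at stage $i-2$, this is zero, and there is no $U$. Otherwise $\bar1$ is near $\bar5$ and has a single cell. A second application of \eqref{rec} forces $\bar1$ to level $a$, and gives
\begin{equation}\label{error}
E(S)=-q^{3+2\eta}C\,\Delta_{\bar2\bar6}\,\Delta_{\bar1\bar5}\,\Psi .
\end{equation}
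Here $\Psi$ is the value of $\Phi_{i-3}$ at $\rho-2\eps_a-\eps_{a+1}$, with $\bar1,\bar2,\bar3$ at level $a$ and $\bar4$ at level $a+2\eta$. All later tokens are inactive. If $\eta=1$, then rows $a$, $a+1$, and $a+2$ of this partition have equal length, so Lemma~\ref{lower} lets us put $\bar4$ at level $a$ as well.

There are exactly two tableaux $U$, say $U^\bullet$ and $U^\circ$. They complete $S^\bullet$ and $S^\circ$ to the rectangles in \eqref{special}. In both, the tokens $\bar1,\ldots,\bar4$ slide to $(a,c-1)$, so $\Phi(U^\bullet)=\Phi(U^\circ)=\Psi$. Inspection of \eqref{special} shows that neither $\bar2$ nor $\bar3$ is the southwest entry of a special square. In particular, $W(S^\bullet)=q^2C$ and $W(S^\circ)=C$ by Lemma~\ref{compare}.

The remaining weights are read from \eqref{special}. Of the attacking pairs $\bar1\bar2$, $\bar1\bar3$, $\bar1\bar4$, $\bar2\bar3$, $\bar2\bar4$, and $\bar2\bar5$, the number with $e=1$ is $1+2\eta$ in $U^\bullet$ and $3+2\eta$ in $U^\circ$. Therefore
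\[
W(U^\bullet)=q^{3+2\eta}C\,\omega_{\bar2\bar6}(0)\,\omega_{\bar1\bar5}(1),\qquad
W(U^\circ)=q^{3+2\eta}C\,\omega_{\bar2\bar6}(1)\,\omega_{\bar1\bar5}(0).
\]
By Lemma~\ref{compare}, $W^0(U^\bullet)$ and $W^0(U^\circ)$ are given by the same formulas with the argument of $\omega_{\bar1\bar5}$ reversed. The sum in the lemma is thus
\[
q^{3+2\eta}C\,\big(\omega_{\bar2\bar6}(0)-\omega_{\bar2\bar6}(1)\big)\,\Delta_{\bar1\bar5}\,\Psi,
\]
which agrees with \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Z_i=\sum_SW(S)\Phi(S)$, where $S$ runs over the $i$-tableaux. The only $N$-tableau is empty, so $Z_N$ is the coefficient of $s_\lambda$ in $\llt$. A $0$-tableau $T$ has $\Phi(T)=1$. Its weight $W(T)$ is $q^{\inv(T)}$ if $T\in\mathbf T(\bnu,\lambda)$, and is zero otherwise. We must therefore show that $Z_N=Z_0$.

Summing Lemma~\ref{step} over all $i$ and $S$ gives
\[
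Z_N-Z_0=\sum_{S\text{ critical}}E(S)-\sum_U\big(W(U)-W^0(U)\big)\Phi(U),
\]
where $U$ runs over the $j$-tableaux for all $j<N$. By Lemma~\ref{compare}, $U$ contributes only if its smallest entry is the southwest entry of a special square. Deleting the three smallest entries of such a $U$ leaves a critical tableau. The two sums are therefore equal by Lemma~\ref{cancel}.
\end{proof}

\subsection{Folding the First Row}\label{folding}

\begin{proof}[Proof of Corollary~\ref{mac}]
Read a filling of $\mu$ as a word $w_1\cdots w_n$, using our numbering of the cells. Put $\kappa_j=q^{-\arm(j)}t^{\leg(j)+1}$ for $j>\mu_1$, and $\kappa_j=q^{j-4}$ for $4<j\le\mu_1$. Formula \eqref{hhl} says that $\widetilde H_\mu=\sum_wX^w\prod_j\phi_j(w)$, where $\phi_j(w)=q^{\#\{i<j\,:\,w_i<w_j\}}$ for $j\le\mu_1$, and
\begin{equation}\label{phi}
\phi_j(w)=q^{\#\{i\,:\,b(j)<i<j,\ w_i<w_j\}}\,\kappa_j^{[w_{b(j)}<w_j]}
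\end{equation}
for $j>\mu_1$. We claim that the sum is unchanged if \eqref{phi} is also used for $4<j\le\mu_1$.

Make the replacements for $j=\mu_1,\mu_1-1,\ldots,5$ in turn. At the turn of $j$, put $r=j-4$. Fix $w_{r+1},\ldots,w_n$, and fix the number $n_a$ of occurrences of each letter $a$ in $w_1\cdots w_r$. The factors after $\phi_j$ do not involve these $r$ letters, because $\mu_2\le4$. The factors $\phi_{r+1},\ldots,\phi_{j-1}$ do not depend on their order. By MacMahon's formula, the sum of $\phi_1\cdots\phi_r$ over their rearrangements is the $q$-multinomial coefficient $M$ of $(n_1,n_2,\ldots)$. The same formula shows that the rearrangements ending in $a$ contribute
\[
M\,q^{n_1+\cdots+n_{a-1}}\,\frac{q^{n_a}-1}{q^r-1}.
\]
If $p$ of the $r$ letters are less than $w_j$, then the rearrangements with $w_r<w_j$ contribute $M(q^p-1)/(q^r-1)$. Hence
\[
\sum\phi_1\cdots\phi_r\,q^{r[w_r<w_j]}=M+M(q^p-1)=\sum\phi_1\cdots\phi_r\,q^p,
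\]
which proves the claim.

Now assign to the cell $(a,c)$ of $\mu$ the integer $c-1-4(a-1)$. These integers strictly decrease along our numbering. If $b(j)>0$, then the integer of $b(j)$ exceeds that of $j$ by $4$. Given a set $B\subseteq\{j:b(j)>0\}$, form a $4$-tuple $\bnu_B$ of ribbons, some possibly empty, with these integers as shifted contents. Do so by making $j$ the north neighbor of $b(j)$ if $j\in B$, and the west neighbor otherwise. Grouping the words by the set of $j$ with $w_{b(j)}<w_j$ gives
\[
\widetilde H_\mu(X;q,t)=\sum_B\Big(\prod_{j\in B}\kappa_j\Big)G_{\bnu_B}(X;q).
\]

Every $\bnu_B$ is narrow, and its diagonals $i<j$ are near exactly when $b(j)\le i$. Thus $e_T$ does not depend on $B$. A standard tableau $T$ of shape $\lambda$ has no forbidden triple, and it lies in $\mathbf T(\bnu_B,\lambda)$ exactly when $B=\Des_\mu(T)$. By Theorem~\ref{main}, it contributes $q^{\inv_\mu(T)}t^{\maj_\mu(T)}s_\lambda$.
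\end{proof}

\section{Conclusion}\label{conclusion}

The result one would most like is a positive rule for every LLT polynomial, and with it a pair of statistics for every $\widetilde K_{\lambda\mu}(q,t)$. We have not found one, and we close with two intermediate questions.

Is there a similar rule for every tuple of diameter five, and hence for every $4$-tuple of skew shapes? The relations of Section~\ref{structure} remain available. Without narrowness, however, the rectangles in \eqref{special} can overlap, and the case $s>v$ in the proof of Lemma~\ref{step} arises in further ways.

Is there a rule for five ribbons? By the argument of Section~\ref{folding}, it would give the Schur expansion of $\widetilde H_\mu$ whenever $\mu_2\le5$. In Lemma~\ref{cancel}, the two tokens that cause the error become inactive within two steps, which confines the error to a single rectangle. In diameter six they can stay active for longer, so a further cancellation is needed.

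\end{document}
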